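\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\newcommand\TT{{\mathbb T}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\FF{{\mathbb F}}
\newcommand\Tr{{\rm Tr}}
\newcommand\id{{\rm id}}
\newcommand\HH{{\mathcal H}}
\newcommand\VV{{\mathcal V}}
\newcommand\EE{{\mathcal E}}
\newcommand\KK{{\mathcal K}}

\begin{document}

\title{Eigenvalues of free quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L54 (46L67, 60B15, 60B20)}
\keywords{random matrices, quantum group, free Poisson process, strong convergence}

\begin{abstract}
We describe the eigenvalues of a Haar distributed matrix in the free orthogonal quantum group $O_n^+$, answering a question of Banica, Curran and Speicher. For each fixed $n\geq3$ the matrix has $n^2$ eigenvalues of multiplicity $1/n$, in a precise sense, and their high powers converge strongly to free Haar unitaries. For $U_n^+$ this freeness is exact from the second power on. As $n\to\infty$ the eigenvalues at scale $1/n^2$ converge strongly to the free Poisson process, and the same limit arises for $B_n^+$, $S_n^+$ and $U_n^+$.
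\end{abstract}

\maketitle

\section*{Introduction}

The eigenvalues of a Haar distributed matrix $u\in O_n$ are understood at all scales. The traces $\Tr(u^k)$ are asymptotically independent and Gaussian, by Diaconis and Shahshahani \cite{dsh}. At fixed $n$ the eigenvalues of a high power of $u$ are independent and uniform, up to the obvious symmetries, by Rains \cite{rai}. At scale $1/n$ the eigenvalues converge to the sine process \cite{ksa}.

Banica, Curran and Speicher \cite{bcs} extended the first of these results to the easy quantum groups of \cite{bsp}. For Wang's free quantum groups \cite{wa1,wa2} they expressed the limiting traces through free semicircular, circular and Poisson variables. The main question that they left open is what the eigenvalues of a random quantum matrix are; in the free case no candidate was known. They also asked what happens at fixed $n$, and in the unitary case.

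The matrix $u$ is a unitary operator, so it has spectral projections $1_I(u)$, for $I\subset\TT$. The number of eigenvalues in $I$ should be the noncommutative random variable
$$N(I)=\Tr(1_I(u))\in L^\infty(G).$$
We write $N(f)=\Tr(f(u))$. Conjugating $u$ by the $n^2$ clock-and-shift matrices gives unitaries $\lambda_g$, indexed by $g\in\ZZ_n^2$, with
$$1\otimes N(f)=\frac1n\sum_gf(\lambda_g).$$
This identity holds for any unitary matrix. Our first result says that in the free case it can be read literally: there are $n^2$ eigenvalues, and each has multiplicity $1/n$.

\begin{theoremA}
Let $G=O_n^+$, with $n\geq3$ fixed.
\begin{enumerate}
\item The nonzero spectrum of $nN(I)$ shrinks to $\{1\}$ as the measure of $I$ goes to $0$.
\item As $k\to\infty$, the $n^2$ unitaries $\lambda_g^k$ converge strongly to free Haar unitaries.
\end{enumerate}
For $G=U_n^+$, with $n\geq2$, the $\lambda_g^k$ are exactly free Haar unitaries for every $k\geq2$.
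\end{theoremA}

The second result identifies the local statistics.

\begin{theoremB}
Let $G$ be one of $O_n^+,B_n^+,S_n^+,U_n^+$, and fix $z_0\in\TT\setminus\{\pm1\}$. As $n\to\infty$, the process $nN$, magnified by a factor $n^2$ around $z_0$, converges strongly to the free Poisson process of intensity $1$.
\end{theoremB}

In the orthogonal case the comparison is as follows:
\begin{center}
\begin{tabular}[t]{|l|l|l|}
\hline Eigenvalues&$O_n$&$O_n^+$\\
\hline
\hline number&$n$&$n^2$\\
\hline multiplicity&$1$&$1/n$\\
\hline high powers&independent pairs&free Haar unitaries\\
\hline local scale&$1/n$&$1/n^2$\\
\hline local limit&sine process&free Poisson process\\
\hline
\end{tabular}
\end{center}
\medskip

Classically, $O_n$ and $S_n$ have quite different local statistics \cite{ksa,nni}. Theorem B shows that this difference disappears after liberation.

Several earlier results are related to these. The law of a single entry of $O_n^+$ was found at fixed $n$ in \cite{bcz}, and Brannan \cite{bra} proved strong convergence of the entries as $n\to\infty$. The law of the traces resulting from Theorem A is that of the unitary dual group with McClanahan's trace \cite{mcc}, studied in \cite{cul,bar}. The results of \cite{bcs} concern fixed powers of $u$, while Theorem B involves powers of order $n^2$, and norms as well as moments.

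We do not use the Weingarten formula. Instead we show that, after Peter--Weyl decomposition, $u$ is a direct sum of explicit walks on a half-line, which send every wave packet away from the origin. Far from the origin, the constant traceless matrices compress to almost zero, and this is the source of freeness. The decomposition is modelled on Vergnioux's analysis of quantum Cayley trees \cite{ver}, and the point of view is that of Lax and Phillips \cite{lph}. The estimates on Jones--Wenzl projections are variants of those in \cite{vve,fve}. Ping-pong in an ultrapower was used to obtain strong convergence by Ozawa \cite{oza}.

The paper is organized as follows. Section 0 fixes the notation, and Section 1 introduces the eigenvalue process. In Section 2 we decompose $u$, and in Section 3 we obtain the local statistics for $O_n^+,B_n^+,S_n^+$. Section 4 contains the estimates at fixed $n$, which are applied to $O_n^+$ in Section 5. Section 6 deals with the unitary case, and Section 7 lists the questions that remain.

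\setcounter{section}{-1}
\section{Notation}

\subsection*{Quantum groups}
All quantum groups here have tracial Haar state. The algebra $L^\infty(G)$ acts on $L^2(G)$, with trace vector $\Omega$, and norms are operator norms. A sequence of tuples converges \emph{strongly} if the expectation and the norm of every $*$-polynomial converge. The normalized Lebesgue measure of $I\subset\TT$ is $|I|$. The letter $C$ denotes constants, which are absolute unless stated otherwise.

\subsection*{The free Poisson process}
A \emph{test function} is a bounded Borel function on $\RR$ with compact support. On the full Fock space of $L^2(\RR)$, let $\ell(f)$ be the creation operator, and let $\Lambda(f)$ multiply the first tensor factor by $f$ and kill the vacuum. Then $\Lambda$ is a $*$-homomorphism, and
\begin{equation}\label{eq:fock}
\ell(f)^*\ell(g)=\int\bar fg,\qquad\Lambda(f)\ell(g)=\ell(fg).
\end{equation}
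The free Poisson process, in the vacuum state, is
$$\Pi(f)=\Lambda(f)+\ell(f)+\ell(\bar f)^*+\int f.$$
Its free cumulants are $\int f_1\cdots f_r$. Thus disjoint sets give free variables, and a set of measure $t$ gives a free Poisson variable of parameter $t$. See \cite{gss}.

\subsection*{Representations}
In Sections 2--5, $G$ is $O_n^+$ with $n\geq3$, or $S_n^+$ with $n\geq5$. For $O_n^+$ we put $H=\CC^n$. For $S_n^+$ we let $H$ be the orthogonal complement of the constant vectors and restrict $u$ to it, which changes $N$ only at the point $1$. We put $d=\dim H$, fix a real orthonormal basis $(e_i)$, and set $c=\sum e_i\otimes e_i$.

The following facts are from \cite{ba1,ba3}. The irreducible representations are the top components $H_k\subset H^{\otimes k}$, with projections $\pi_k$ and dimensions $d_k$. The product $H_k\otimes H_l$ is the sum of the $H_j$ with $|k-l|\leq j\leq k+l$, where for $O_n^+$ we also require $j\equiv k+l$ modulo $2$. The intertwiner spaces have real bases, and are stable under the \emph{mirror} operation $\xi\mapsto\xi^\circ$, which reverses the order of the tensor legs.

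The representation category is a Temperley--Lieb category, or its even part, with loop value $q+q^{-1}$, where $q>1$. We write $[m]=(q^m-q^{-m})/(q-q^{-1})$.
\begin{enumerate}
\item For $O_n^+$ the loop value is $n$, and $\pi_k$ is the Jones--Wenzl projection on $k$ strands. We have $d_k=[k+1]$, and we put $Q=q$.
\item For $S_n^+$ the loop value is $\sqrt n$, and $\pi_k$ is the Jones--Wenzl projection on $2k$ strands. We have $d_k=[2k+1]$, and we put $Q=q^2$.
\end{enumerate}
In both cases $Q\sim n$. By Schur's lemma and the fusion rules,
\begin{equation}\label{eq:ratio}
(\id\otimes\Tr)\pi_{k+1}=\frac{d_{k+1}}{d_k}\,\pi_k,\qquad0\leq1-\frac{d_{k+1}}{d\,d_k}\leq\frac Cn.
\end{equation}
For $O_n^+$ the last bound improves to $C/n^2$.

\section{The eigenvalue process}

Let $u\in M_d(L^\infty(G))$ be unitary. It acts on $\HH=H\otimes L^2(G)$, where $H=\CC^d$, and we denote its spectral measure by $E$.

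\begin{definition}
The \emph{eigenvalue process} of $u$ is given by $N(I)=\Tr(E(I))$ and $N(f)=\Tr(f(u))$, where $\Tr$ is the sum of the diagonal entries.
\end{definition}

For a classical group, $N$ is the counting measure of the eigenvalues. In general its Fourier coefficients are the traces $\Tr(u^k)$.

Let $b_g$, with $g\in\ZZ_d^2$, be the products of powers of the clock and shift matrices. They are unitary, with $b_0=1$ and $\Tr(b_g^*b_h)=d\,\delta_{gh}$. We put $\lambda_g=b_gub_g^*$. With $H'=\bar H$, we also define an isometry
$$V:L^2(G)\to H'\otimes\HH,\qquad V\xi=d^{-1/2}\sum_i\bar e_i\otimes e_i\otimes\xi.$$
Operators on $\HH$ act on $H'\otimes\HH$ through the second factor.

\begin{proposition}\label{p:formal}
We have the following formulae:
\begin{enumerate}
\item $1\otimes N(f)=d^{-1}\sum_gf(\lambda_g)$.
\item $N(f)=d\,V^*f(u)V$.
\item $d^2VV^*=1+\sum_{g\neq0}\bar b_g\otimes b_g$.
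\end{enumerate}
\end{proposition}

\begin{proof}
Formula (2) is immediate. The other two are forms of the orthogonality relation $\sum_g(b_g)_{ij}\overline{(b_g)_{kl}}=d\,\delta_{ik}\delta_{jl}$.
\end{proof}

The mean of the process can be computed exactly.

\begin{proposition}\label{p:mean}
With $z=e^{i\theta}$, the expectation of $N$ is as follows:
\begin{enumerate}
\item For $O_n^+$ it is $(n+2\cos2\theta)\,d\theta/2\pi$.
\item For $S_n^+$, acting on $\CC^n$, it is $2\delta_1+(n-2-2\cos\theta)\,d\theta/2\pi$.
\end{enumerate}
In particular, $E$ vanishes on the null sets which do not contain $1$.
\end{proposition}

\begin{proof}
The integral of $\Tr(u^k)$ is the trace of the cyclic rotation on the fixed vectors of $u^{\otimes k}$. This rotation permutes the basis of noncrossing pairings, respectively noncrossing partitions. The only invariant pairing occurs at $k=2$, and the only invariant partitions are the smallest and the largest one. This gives the Fourier coefficients. The last assertion holds because the Haar state is faithful on $L^\infty(G)$.
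\end{proof}

\section{The Peter--Weyl decomposition}

For $\xi,\eta\in H^{\otimes k}$, let $u_{\xi,\eta}=\xi^t u^{\otimes k}\eta$ be the corresponding coefficient. By the orthogonality relations, we have a unitary identification
$$\HH=\bigoplus_{k\geq0}\VV_k,\qquad\VV_k=H_k\otimes H\otimes H_k,$$
in which $\xi^\circ\otimes\zeta\otimes\eta$ corresponds to $\sqrt{d_k}\,\zeta\otimes u_{\xi,\eta}\Omega$. Constant matrices act on the middle leg. Consider the subspaces
$$\EE_k^+=H_k\otimes H_{k+1},\qquad\EE_k^-=H_{k+1}\otimes H_k$$
of $\VV_k$, and let $p_\pm$ be the projection onto $\EE^\pm=\bigoplus_k\EE_k^\pm$. By \eqref{eq:ratio} we have isometries
$$L:\EE_k^+\to\VV_{k+1},\qquad L(\xi\otimes\eta)=\sqrt{\frac{d_k}{d_{k+1}}}\,(\pi_{k+1}\otimes1)(\xi\otimes c)\otimes\eta.$$
Let $R:\EE_k^-\to\VV_{k+1}$ be the mirror image of $L$.

\begin{proposition}\label{p:walk}
The operator $u$ acts as follows:
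\begin{enumerate}
\item For each real isometric intertwiner $\iota:H_l\to H\otimes H_k$ there is a real isometric intertwiner $\iota':H_k\to H_l\otimes H$ such that $u(\xi\otimes\iota\eta)=\iota'\xi\otimes\eta$.
\item We have $u=L$ on $\EE^+$, and $u^*=R$ on $\EE^-$.
\end{enumerate}
\end{proposition}

\begin{proof}
By definition, $u(\zeta\otimes u_{\xi,\eta}\Omega)=\sum_ie_i\otimes u_{e_i\otimes\xi,\zeta\otimes\eta}\Omega$. Since $u_{\omega,\iota\eta}=u_{\iota^*\omega,\eta}$, the formula in (1) holds with
$$\iota'\xi^\circ=\sqrt{\frac{d_k}{d_l}}\,\sum_i\bigl(\iota^*(e_i\otimes\xi)\bigr)^\circ\otimes e_i.$$
This map is a multiple of the mirror image of $(1\otimes\iota^*)(c\otimes1)$, so it is an intertwiner. It is isometric because $u$ is.

When $l=k+1$ and $\iota$ is the inclusion, we obtain $L$. When $l=k-1$ and $\iota\eta=\sqrt{d_{k-1}/d_k}\,(1\otimes\pi_k)(c\otimes\eta)$, the map $\iota'$ is the inclusion, and so $uR=1$.
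\end{proof}

Now regard $\VV_k$ as a tensor product of three representations of $G$. By (1), $u$ is an intertwiner of $\bigoplus\VV_k$. Hence
$$\HH=\bigoplus_jH_j\otimes\KK_j,$$
where $u$ acts on each multiplicity space $\KK_j$ by a real orthogonal matrix. The space $\KK_0$ occurs only for $S_n^+$. It is spanned by eigenvectors with eigenvalues $\pm1$, one for each $k\geq1$.

Fix $j\geq1$. We call the part of $\KK_j$ coming from $\VV_k$ the \emph{site} $k$, and we call $t=2k+1-j\geq0$ its \emph{depth}. For $O_n^+$ all depths are even. Decomposing the last two legs of $\VV_k$ gives a real orthonormal basis of the site:
\begin{enumerate}
\item An \emph{outgoing} vector $x_k$, coming from $H_{k+1}\subset H\otimes H_k$.
\item A vector $s_k$, coming from $H_k\subset H\otimes H_k$, if $G=S_n^+$ and $t\geq1$.
\item An \emph{incoming} vector $y_k$, coming from $H_{k-1}\subset H\otimes H_k$, if $t\geq2$.
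\end{enumerate}
By Proposition \ref{p:walk}, decomposing the first two legs instead gives the basis formed by those of $ux_{k-1},us_k,uy_{k+1}$ which are defined. The two bases are exponentially close to each other.

\begin{proposition}\label{p:trans}
The signs can be chosen so that, at each site of depth $t\geq2$,
$$\langle ux_{k-1},x_k\rangle=\langle uy_{k+1},y_k\rangle=\tau_k\geq0,\qquad1-\tau_k^2\leq4Q^{1-t}.$$
For $O_n^+$, with $j=2a+1$, we have $1-\tau_k^2=(d_a/d_k)^2\leq q^{-t}$.
\end{proposition}

\begin{proof}
The two inner products have the same modulus, by mirror symmetry, and the signs are chosen by induction on $k$.

Recall from \cite{kli} that the trivalent vertex joining Jones--Wenzl projections on $x+y$, $y+z$ and $x+z$ strands has squared norm
$$\theta=\frac{[x+y+z+1]!\,[x]!\,[y]!\,[z]!}{[x+y]!\,[y+z]!\,[x+z]!}.$$
The map $p_+L$ sends the vertex $H_j\to H_{k-1}\otimes H_k$ to $\sqrt{d_{k-1}/d_k}$ times the vertex $H_j\to H_k\otimes H_{k+1}$. Thus $\tau_k^2$ is $d_{k-1}/d_k$ times a ratio of two such numbers. For $O_n^+$ this gives
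$$\tau_k^2=\frac{[k+a+2][k-a]}{[k+1]^2}=1-\frac{[a+1]^2}{[k+1]^2}.$$
For $S_n^+$ it gives
$$\tau_k^2=\frac{[2k+j+2][2k+j+1][t][t-1]}{[2k][2k+1]^2[2k+2]}.$$
Write $[m]=q^m(1-q^{-2m})/(q-q^{-1})$. The indices in the numerator and in the denominator have the same sum, so $\tau_k^2\geq(1-q^{-2(t-1)})^4$.
\end{proof}

Let $P^0$ be the projection onto the sites of depth $0$. On $\VV_k$ it equals $\pi_{2k+1}$. The first estimate below is from \cite{vve}; we include its proof for the dependence on $n$.

\begin{proposition}\label{p:local}
We have, uniformly in $k,l$:
\begin{enumerate}
\item $\|(1\otimes\pi_{l+1})(\pi_{k+1}\otimes1)-\pi_{k+l+1}\|\leq C/n$.
\item $\|(1-P^0)V\|\leq C/\sqrt n$. For $O_n^+$ the bound is $C/n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\phi_m$ be the Jones--Wenzl projection on $m$ strands. Wenzl's recursion, applied to $\phi_{b+1}$ and to $\phi_{a+b+1}$, gives
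$$\|(1_a\otimes\phi_{b+1})(\phi_{a+b}\otimes1-\phi_{a+b+1})\|^2=\frac{[a]}{[b+1][a+b]}\leq q^{-2b}.$$
By telescoping,
$$\|(1_a\otimes\phi_{b+m})(\phi_{a+b}\otimes1_m)-\phi_{a+b+m}\|\leq\sum_{i\geq0}q^{-b-i}.$$
We use this with $b=1$ for $O_n^+$, and with $b=2$ for $S_n^+$.

(2) By (1) we have $\|P^0-p_+p_-\|\leq C/n$. Also, $V^*p_\pm V$ is the scalar $d_{k+1}/(d\,d_k)$ on the $k$-th Peter--Weyl component. The result follows from \eqref{eq:ratio}.
\end{proof}

\section{Local statistics}

In this section $n\to\infty$. Let $P$ be the projection onto the span of the outgoing and incoming vectors of depth at least $10$, over all $j$, and put $K=1-P$. These projections preserve each $\VV_k$, and we have
\begin{equation}\label{eq:vacuum}
P^0\leq K,\qquad PV\Omega=0.
\end{equation}
We first study the range of $P$.

\begin{proposition}\label{p:far}
We have $\|P(d^2VV^*-1)P\|\to0$.
\end{proposition}

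\begin{proof}
We must show that $dV^*$ is asymptotically isometric on the range of $P$. It maps $H'\otimes\VV_k$ to $H_k\otimes H_k$, so we can fix $k$, provided that the estimates are uniform. Label the legs of $H_k\otimes H_k$ by $l_k,\ldots,l_1,r_1,\ldots,r_k$. The definitions give
\begin{equation}\label{eq:teleport}
dV^*L=\sqrt{\frac{d\,d_{k-1}}{d_k}}\,(\pi_k\otimes1)J\qquad\text{on }H'\otimes\EE^+_{k-1},
\end{equation}
where the isometry $J$ moves the leg $H'$ to the position $l_1$.

Let $\xi$ be a unit vector in the outgoing part of the range of $P$. Replacing each $x_k$ by $x_{k-i}$ produces unit vectors $\xi_i\in H'\otimes\EE^+_{k-i}$. By Proposition \ref{p:trans},
$$\xi=L\xi_1+O(n^{-4}),\qquad\xi_1=L\xi_2+o(1),\qquad\xi_2=L\xi_3+o(1).$$
By \eqref{eq:ratio}, $L$ differs by $o(1)$ from the plain insertion of the unit vector $c/\sqrt d$. Therefore $J\xi_1$ is within $o(1)$ of a vector which contains $c/\sqrt d$ on the legs $(l_2,r_1)$, and also on the legs $(l_3,r_2)$.

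On such vectors, the operator $1-\pi_2$ acting on $(l_2,l_1)$ has squared norm $1-d_2/d^2=o(1)$, by \eqref{eq:ratio}. Moreover, $J\xi_1$ is fixed by $\pi_{k-1}$ acting on $l_k,\ldots,l_2$. Proposition \ref{p:local}(1) now shows that $(\pi_k\otimes1)J\xi_1=J\xi_1+o(1)$. Hence
$$dV^*\xi=J\xi_1+o(1),$$
and $dV^*$ is asymptotically isometric on the outgoing part.

The mirror argument applies to the incoming part, and there the image contains $c/\sqrt d$ on the legs $(l_2,r_3)$, up to $o(1)$. The projections onto $c/\sqrt d$ on $(l_2,r_1)$ and on $(l_2,r_3)$ have a product of norm $1/d$. So the two images are asymptotically orthogonal.
\end{proof}

Fix $z_0\neq\pm1$ and $T>0$. For a test function $f$ supported in $[-T,T]$, define $f^{(n)}$ on the arc
$$I_n=\{z_0e^{2\pi ix/n^2}\mid|x|\leq T\}$$
by $f^{(n)}(z_0e^{2\pi ix/n^2})=f(x)$, and by $0$ elsewhere. In the rest of this section the constants may depend on $z_0$ and $T$.

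\begin{proposition}\label{p:near}
We have the following estimates:
\begin{enumerate}
\item $\|KE(I_n)\|=O(1/n)$.
\item $\|n^2P^0f^{(n)}(u)P^0-(\int f)P^0\|\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in $\KK_j$, uniformly in $j$. Since $E(I_n)=0$ on $\KK_0$ for large $n$, we can take $j\geq1$. Let $k_0$ be the first site, of depth $0$ or $1$. Then $k_1=k_0+4$ is the last site of depth less than $10$.

(1) Define $u_0$ by
$$u_0x_{k-1}=x_k,\qquad u_0y_{k+1}=y_k,\qquad u_0s_k=\pm s_k\qquad(k>k_0),$$
and let $u_0=u$ on $y_{k_0+1}$ and $s_{k_0}$. The matrix comparing the two bases of a site is real orthogonal. So by Proposition \ref{p:trans}, for a suitable choice of the signs, the block of $u-u_0$ which ends at a site of depth $t\geq2$ has norm at most $CQ^{(1-t)/2}$. In particular $\|u-u_0\|\to0$.

The operator $Ku_0K$ is the direct sum of a diagonal matrix with entries $\pm1$ and of a contraction of size at most $10$. The latter is triangular, with real diagonal, in the basis
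$$y_{k_1},\ldots,y_{k_0+1},s_{k_0},x_{k_0},\ldots,x_{k_1}.$$
Since $z_0$ is not real, $z_0-Ku_0K$ has a uniformly bounded inverse on the range of $K$. For large $n$ the same is true of $z_0-KuK$.

Let $\xi$ be a unit vector in the range of $E(I_n)$, so that $u\xi=z_0\xi+O(n^{-2})$. Put $y=y_{k_1+1}$, and let $Z$ be the projection onto the span of the $y_k$ with $k>k_1+1$. Then $uZu^*-Z$ is the projection onto $y$, up to $O(n^{-3})$. Therefore
$$|\langle\xi,y\rangle|^2=\|Zu^*\xi\|^2-\|Z\xi\|^2+O(n^{-3})=O(n^{-2}).$$
We also have $KuP\xi=\langle\xi,y\rangle y_{k_1}+O(n^{-3})$. It follows that
$$(z_0-KuK)K\xi=KuP\xi+K(z_0-u)\xi=O(1/n),$$
and this proves (1).

(2) Here $k_0$ has depth $0$. By Proposition \ref{p:trans} the limit
$$w=\lim_{m\to\infty}u^{-m}x_{k_0+m}$$
exists. For $i\neq0$ we have $\langle u^iw,w\rangle=\lim_k\langle u^ix_k,x_k\rangle=0$, so the spectral measure of $w$ is the Lebesgue measure. On the other hand,
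$$\|E(I_n)(w-x_{k_0})\|\leq\sum_{k>k_0}\|E(I_n)(x_k-ux_{k-1})\|.$$
For $k\leq k_1$ the vector $x_k-ux_{k-1}$ lies in the range of $K$ and has norm $o(1)$, so by (1) it contributes $o(1/n)$. The remaining terms add up to $O(n^{-3})$. Since $\|E(I_n)w\|=O(1/n)$, we obtain
$$n^2\langle f^{(n)}(u)x_{k_0},x_{k_0}\rangle=n^2\langle f^{(n)}(u)w,w\rangle+o(1)=\int f+o(1).\qedhere$$
\end{proof}

We can now assemble the Fock space operators.

\begin{theorem}\label{t:local}
For $O_n^+,B_n^+,S_n^+$ and any test functions $f_1,\ldots,f_m$, we have
$$\bigl(nN(f_1^{(n)}),\ldots,nN(f_m^{(n)})\bigr)\to\bigl(\Pi(f_1),\ldots,\Pi(f_m)\bigr)\quad\text{strongly}.$$
\end{theorem}

\begin{proof}
Consider first $O_n^+$ and $S_n^+$. Put $X=dPV$ and $Y=dKV$, so that
$$dN(f^{(n)})=(X+Y)^*f^{(n)}(u)(X+Y).$$
We work with bounded sequences of operators, modulo those tending to $0$ along a free ultrafilter.

By Propositions \ref{p:far} and \ref{p:near}(1), the sequences $X$ and $f^{(n)}(u)Y$ are bounded, and
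$$XX^*f^{(n)}(u)=f^{(n)}(u).$$
By Propositions \ref{p:local}(2) and \ref{p:near},
$$f^{(n)}(u)Y=df^{(n)}(u)P^0V,\qquad Y^*f^{(n)}(u)Y=\int f.$$
Now define
$$\tilde\Lambda(f)=X^*f^{(n)}(u)X,\qquad\tilde\ell(f)=X^*f^{(n)}(u)Y.$$
By Proposition \ref{p:mean} these depend only on the class of $f$ in $L^\infty(\RR)$. The identities above show that $\tilde\Lambda$ is a $*$-homomorphism, that the relations \eqref{eq:fock} hold, and that
$$nN(f^{(n)})=\tilde\Lambda(f)+\tilde\ell(f)+\tilde\ell(\bar f)^*+\int f.$$

By \eqref{eq:vacuum}, the vector $\Omega$ is killed by $\tilde\Lambda(f)$ and $\tilde\ell(f)^*$. Together with \eqref{eq:fock}, this determines the expectation of every polynomial, by normal ordering. So the moments are those of $\Pi$.

For the norms, let $D\subset L^\infty(\RR)$ be the unital $C^*$-algebra generated by the $f_i$. Both $(\Lambda,\ell)$ and $(\tilde\Lambda,\tilde\ell)$ define unital representations of the Toeplitz--Pimsner algebra of the $D$-correspondence $L^2(\RR)\otimes D$, where $D$ acts on the left by multiplication on $L^2(\RR)$. This action is faithful and contains no nonzero compact operator, so the algebra is simple, by a theorem of Kumjian \cite{kum}. Both representations are therefore isometric. As the ultrafilter was arbitrary, we have strong convergence.

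Finally, the fundamental representation of $B_n^+$ is conjugate, by a constant matrix, to the sum of the trivial representation and the fundamental representation of $O_{n-1}^+$ \cite{rau}. The proof above used only $n\sim d$, so it applies to this case too.
\end{proof}

For instance, on an arc around $z_0$ of measure $t/n^2$ the variable $nN(I)$ is asymptotically free Poisson of parameter $t$, and its spectrum converges as well. If $t>1$, then $N(I)$ is invertible for large $n$: such an arc is never empty.

\section{The orthogonal case}

In this section and the next one, $G=O_n^+$, so that $q>2.6$. We index the sites of $\KK_j$ by half their depth, $r=t/2$. Proposition \ref{p:trans} then takes the form
\begin{equation}\label{eq:cmv}
uy_1=x_0,\qquad ux_{r-1}=\tau_rx_r+\alpha_ry_r,\qquad uy_{r+1}=-\alpha_rx_r+\tau_ry_r,
\end{equation}
with $\alpha_r$ real, $\tau_r^2+\alpha_r^2=1$ and $|\alpha_r|\leq q^{-r}$. Let $P_r$ be the projection onto the sites of index at least $r$, over all $j$, and put $K_r=1-P_r$.

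The matrix \eqref{eq:cmv} is of the type arising from orthogonal polynomials on the circle, and the next proof is the usual Szeg\H{o} recursion \cite{sim}.

\begin{proposition}\label{p:decay}
For $r\geq1$, $m\neq0$ and Borel sets $I\subset\TT$ we have
$$\|K_rE(I)\|^2\leq Cr|I|,\qquad\|K_ru^mK_r\|\leq\frac{Cr^2}{|m|}.$$
Moreover, the spectral measure of $x_0$ has density $1+O(1/n)$, uniformly in $j$.
\end{proposition}

\begin{proof}
Define functions on $\TT$ by $A_0=1$ and
$$\tau_rA_r=A_{r-1}-\alpha_rz^{-2r}\bar A_{r-1}.$$
By \eqref{eq:cmv} and induction,
$$x_r=u^rA_r(u)x_0,\qquad y_{r+1}=u^{-r-1}\bar A_r(u)x_0.$$
The ratio $|A_r/A_{r-1}|$ lies between the two numbers $(1\pm|\alpha_r|)/\tau_r$, and $\sum r|\alpha_r|\leq C$. So the $A_r$ are uniformly Lipschitz, their moduli lie in $[C^{-1},C]$, and they converge uniformly to a function $A$ with $|A|=1+O(1/n)$.

Let $\mu$ be the spectral measure of $x_0$. For $m\neq0$ we have
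$$\int z^m|A|^2d\mu=\lim_{r\to\infty}\langle u^mx_r,x_r\rangle=0.$$
Thus $\mu$ has density $|A|^{-2}$. Consequently, for any two of the $2r-1$ basis vectors of index less than $r$, the corresponding matrix coefficient of $E$ has a density bounded by $C$, with Lipschitz constant at most $Cr$. Both estimates follow.
\end{proof}

The following is the main estimate at fixed $n$.

\begin{proposition}\label{p:decor}
For any traceless $b\in M_n(\CC)$ and any $r\geq1$,
$$\|P_rbP_r\|\leq Crq^{-r}\|b\|.$$
\end{proposition}

\begin{proof}
Put $F_r=p_+P_r$ and $F_r'=p_-P_r$. These are the projections onto the span of the $x_s$, respectively of the $uy_{s+1}$, with $s\geq r$. By \eqref{eq:cmv}, each of the operators
$$P_r-F_r-F_r',\qquad F_r-LF_{r-1}L^*,\qquad F_r'-RF_{r-1}'R^*$$
has norm at most $q^{-r}$. Hence, for every bounded operator $B$,
\begin{align}
\|F_r'BF_r\|&\leq\|F_{r-1}'R^*BLF_{r-1}\|+2q^{-r}\|B\|,\label{eq:cross}\\
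\|F_rBF_r\|&\leq\|F_{r-1}L^*BLF_{r-1}\|+2q^{-r}\|B\|.\label{eq:diag}
\end{align}
By taking adjoints and mirror images, it is enough to estimate $F_r'bF_r$ and $F_rbF_r$. We assume that $\|b\|=1$.

(1) Let $\xi\in\EE^+_{k-1}$ and $\xi'\in\EE^-_{k-1}$. In $\langle bL\xi,R\xi'\rangle$, the projection $\pi_k$ coming from $L$ is absorbed by $\xi'$, and the one coming from $R$ is absorbed by $\xi$. Contracting the two copies of $c$ gives
$$\langle bL\xi,R\xi'\rangle=\frac{d_{k-1}}{d_k}\langle b^t\xi,\xi'\rangle.$$
Since $d_{k-1}/d_k\leq q^{-1}$, iterating \eqref{eq:cross} yields $\|F_r'bF_r\|\leq(2r+1)q^{-r}$.

(2) For $A\in B(H_k)$, consider the operators
$$\Psi(A)=\frac{d_{k-1}}{d_k}(\id\otimes\Tr)(A),\qquad\psi(A)=\pi_{k+1}(A\otimes1)\pi_{k+1}$$
on $H_{k-1}$ and $H_{k+1}$. Put $\hat b_k=\pi_k(1\otimes b)\pi_k$, with $\hat b_0=0$, and $\gamma_k=d_{k-2}/d_k\leq q^{-2}$, with $d_{-1}=0$. Wenzl's recursion reads
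$$\pi_k=\pi_{k-1}\otimes1-\frac{d_{k-2}}{d_{k-1}}(\pi_{k-1}\otimes1)(1\otimes cc^*)(\pi_{k-1}\otimes1).$$
We substitute it for each occurrence of $\pi_k$ on the left-hand sides below. Using $\Tr(b)=0$ and $(\id\otimes\Tr)(cc^*(1\otimes b))=b^t$, we obtain successively
\begin{align}
\frac{d_{k-1}}{d_k}(\id\otimes\Tr)\bigl(\pi_k(1\otimes b^t)\bigr)&=-\gamma_k\hat b_{k-1},\label{eq:w1}\\
\Psi(\hat b_k)&=-2\gamma_k\widehat{b^t}_{k-1}-\gamma_k\gamma_{k-1}\psi(\hat b_{k-2}),\label{eq:w2}\\
\Psi\psi(A)&=(1-\gamma_k)A+\gamma_k\psi\Psi(A),\label{eq:w3}
\end{align}
where $A\in B(H_{k-1})$ in the last line.

Let $\nu(A)$ be the infimum of $\sum_iq^i\|a_i\|$ over all decompositions $A=\sum_i\psi^i(\widehat{a_i})$ with traceless matrices $a_i$. Then $\|A\|\leq\nu(A)$ and $\nu(\psi(A))\leq q\nu(A)$. We claim that
$$\nu(\Psi\psi^i(\hat b))\leq q^{i-1}.$$
For $i=0$ this follows from \eqref{eq:w2}, because $2q^{-2}+q^{-3}\leq q^{-1}$ when $q>2.6$. The induction step follows from \eqref{eq:w3}. Thus $\nu(\Psi(A))\leq q^{-1}\nu(A)$.

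Now let the operators of $B(H_k)$ act on the first leg of $\VV_k$. On $\EE^+_{k-1}$ we have $L^*AL=\Psi(A)$, while $L^*bL$ is the operator \eqref{eq:w1}. So when we iterate \eqref{eq:diag}, starting from $b$, the operator reached after $i$ steps has norm at most $q^{-i}$. This gives $\|F_rbF_r\|\leq(2r+1)q^{-r}$.
\end{proof}

\section{Multiplicities and high powers}

We first show that the multiplicity of an eigenvalue is $1/n$.

\begin{theorem}\label{t:mult}
For $O_n^+$ with $n\geq3$, and any Borel set $I$ of positive measure, the spectrum of $nN(I)$ is contained in $\{0\}\cup[1-\eta,1+\eta]$, where
$$\eta=Cn^2\sqrt{|I|\log(e/|I|)}.$$
\end{theorem}

\begin{proof}
Put $U=nE(I)V$. By Proposition \ref{p:formal}, $U^*U=nN(I)$, and
$$UU^*=E(I)+\sum_{g\neq0}\bar b_g\otimes E(I)b_gE(I).$$
For $g\neq0$, Propositions \ref{p:decay} and \ref{p:decor} give
$$\|E(I)b_gE(I)\|\leq\|P_rb_gP_r\|+2\|K_rE(I)\|\leq Crq^{-r}+C\sqrt{r|I|}.$$
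With $r=\lceil\log(e/|I|)\rceil$ we obtain $\|UU^*-E(I)\|\leq\eta$. The operator $UU^*$ is supported on $E(I)$, and it has the same nonzero spectrum as $U^*U$.
\end{proof}

The next result is the free analogue of the theorem of Rains.

\begin{theorem}\label{t:rains}
For $O_n^+$ with $n\geq3$ fixed, the following hold as $k\to\infty$:
\begin{enumerate}
\item The $\lambda_g^k$ converge strongly to $n^2$ free Haar unitaries $w_g$.
\item The family $(\Tr(u^{mk}))_{m\geq1}$ converges strongly to $(\frac1n\sum_gw_g^m)_{m\geq1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{p:formal} it is enough to prove (1). Choose $r=r(k)\to\infty$ with $r^2/k\to0$. Form a norm ultrapower of $B(\HH)$, and represent it faithfully on a Hilbert space. Let $v_g$ and $\rho_g$ be the classes of $\lambda_g^k$ and of $b_gP_rb_g^*$.

By Proposition \ref{p:decor} the projections $\rho_g$ are mutually orthogonal. By Proposition \ref{p:decay} the projections $v_g^m(1-\rho_g)v_g^{-m}$, with $m\in\ZZ$, are mutually orthogonal for each $g$. Put
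$$\rho_g^+=\sum_{m\geq1}v_g^m(1-\rho_g)v_g^{-m}\leq\rho_g,\qquad\rho_g^-=\rho_g-\rho_g^+.$$
Then $v_g(1-\rho_g^-)v_g^*=\rho_g^+$.

Let $\FF$ be the free group on $n^2$ generators, represented by the $v_g$. We have found mutually orthogonal projections $p_s$, indexed by the generators and their inverses, such that $s(1-p_{s^{-1}})s^{-1}=p_s$. For a reduced word $w=w's$ put $p_w=w'p_sw'^{-1}$. The projections attached to the one-letter extensions of $w$ are mutually orthogonal, and lie below $p_w$. So, sending the cylinder of words beginning with $w$ to $p_w$, we get a covariant representation of $C(\FF\cup\partial\FF)$.

The action of $\FF$ on this compactification is amenable, so the full and reduced crossed products coincide \cite{boz}. Hence the $v_g$ define a representation of $C^*_r(\FF)$. By Powers' theorem \cite{pow} this algebra is simple, with a unique trace. Thus along the ultrafilter, the norm and the trace of any polynomial in the $\lambda_g^k$ converge to their values in $C^*_r(\FF)$.
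\end{proof}

In particular, by the Akemann--Ostrand formula \cite{aos},
$$\lim_{k\to\infty}\|\Tr(u^k)\|=2\sqrt{1-n^{-2}}.$$

The estimates of Section 4 are uniform in $n$, so they also cover the scales between that of Theorem \ref{t:local} and that of \cite{bcs}.

\begin{theorem}\label{t:meso}
Let $\sigma_n\to\infty$ with $\sigma_n=o(n^2)$, let $z_0\in\TT$, and define $f^{(n)}$ as before, with $\sigma_n$ in place of $n^2$. Then for $O_n^+$ we have, strongly and jointly in the test function $f$,
$$\sqrt{\sigma_n}\left(N(f^{(n)})-\frac n{\sigma_n}\int f\right)\to\ell(f)+\ell(\bar f)^*.$$
\end{theorem}

\begin{proof}
Put $X=nP_4V$ and $Y=\sqrt{\sigma_n}K_4V$, and write $B=f^{(n)}(u)$. By Propositions \ref{p:formal} and \ref{p:decor} we have $XX^*=P_4+o(1)$. By Propositions \ref{p:local}(2) and \ref{p:decay}, the sequence $BY$ is bounded, $K_4B\to0$, and $Y^*BY=\int f+O(1/n)$. Now
$$\sqrt{\sigma_n}N(f^{(n)})=\frac{\sqrt{\sigma_n}}nX^*BX+X^*BY+Y^*BX+\frac n{\sqrt{\sigma_n}}Y^*BY.$$
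The first term tends to $0$, and the last one equals $n\sigma_n^{-1/2}\int f+o(1)$. The operators $\tilde\ell(f)=X^*BY$ satisfy the first relation in \eqref{eq:fock} in the limit, and their adjoints kill $\Omega$. We conclude as in Theorem \ref{t:local}, using the simplicity of the Cuntz algebra $\mathcal O_\infty$.
\end{proof}

\section{The unitary case}

For $U_n^+$ the approximations made above become exact. We use the results of \cite{ba2}.

\begin{theorem}\label{t:unitary}
For $U_n^+$ with $n\geq2$, and any $k\geq2$, the $\lambda_g^k$ are free Haar unitaries $w_g$. In particular, $(\Tr(u^{mk}))_{m\geq1}$ has the law of $(\frac1n\sum_gw_g^m)_{m\geq1}$.
\end{theorem}

\begin{proof}
We can write $u=zv$, where $v$ is the fundamental matrix of $O_n^+$, and $z$ is a Haar unitary which is free from its entries. The algebras $M_n(L^\infty(\TT))$ and $M_n(L^\infty(O_n^+))$ are then free with amalgamation over $M_n(\CC)$.

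Up to constant matrices at the two ends, a nontrivial reduced word in the $\lambda_g^k$ has the form
$$u^{m_1}a_1u^{m_2}\cdots a_{p-1}u^{m_p},$$
with $|m_i|\geq2$ and with traceless constant matrices $a_i$. Expand $u=zv$, and cancel $z^{-1}a_iz=a_i$ wherever this occurs. Since $|m_i|\geq2$, each block $u^{m_i}$ still contains a letter $z^{\pm1}$ between its first and its last letter $v^{\pm1}$. The word is therefore an alternating product of letters $z^{\pm1}$ and of elements of the form
$$v,\quad v^*,\quad va,\quad av^*,\quad vav^*,\quad v^*av,$$
with $a$ traceless. All of these have expectation $0$ onto $M_n(\CC)$, because $\int v_{ij}=0$ and $\int v_{ij}v_{lm}=\delta_{il}\delta_{jm}/n$. So the word has trace $0$.
\end{proof}

The condition $k\geq2$ is needed, since $\Tr(u)$ is circular. We now complete the proof of Theorem B.

\begin{theorem}
The conclusion of Theorem \ref{t:local} holds for $U_n^+$.
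\end{theorem}

\begin{proof}
The irreducible representations $H_x$ are indexed by the words in two letters $\alpha,\beta$, with $H_\alpha=H$ and $H_\beta=\bar H$. The conjugate word $\bar x$ is obtained by reversing $x$ and exchanging the letters. We have $H\otimes H_x=H_{\alpha x}\oplus H_{x'}$ if $x=\beta x'$, and $H\otimes H_x=H_{\alpha x}$ otherwise. The same rule holds with the letters exchanged, and for tensoring on the right.

The computation in Proposition \ref{p:walk} gives
$$\HH=\bigoplus_xH_{\bar x}\otimes H\otimes H_x,$$
with $u=L$ on $\EE^+$ and $u^*=R$ on $\EE^-$. As before, $\EE^+$ and $\EE^-$ are formed by the top components of the last two legs and of the first two legs. There is no analogue of $s_k$, so $u\EE^+=(\EE^-)^\perp$.

For each $x$, one of $H_{\bar x}\otimes H$ and $H\otimes H_x$ is irreducible. Hence $u\EE^+\subset\EE^+$, and the translates of $\HH_0=\EE^+\cap\EE^-$ under the powers of $u$ are mutually orthogonal. We obtain
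$$\HH=u^{-2}\EE^-\oplus u^{-1}\HH_0\oplus\HH_0\oplus u\HH_0\oplus u^2\EE^+.$$
Let $P^0$ be the projection onto $\HH_0$, and $P$ the projection onto the two outer summands. Then \eqref{eq:vacuum} and Proposition \ref{p:near} are immediate. Also $(1-P^0)V\to0$, because the top components have relative dimension $1-o(1)$.

The space $u^2\EE^+$ lies over the words $x=\alpha\alpha x''$. For these we have $H_{\bar x}=H_{\overline{\alpha x''}}\otimes\bar H$, so \eqref{eq:teleport} becomes $nV^*L=J$, which is an isometry. The same holds for $u^{-2}\EE^-$, which lies over the words $\beta\beta x''$. This gives Proposition \ref{p:far}, with no error term.

Finally, $\int\Tr(u^k)=0$ for $k\neq0$, so $E$ vanishes on null sets. The proof of Theorem \ref{t:local} now applies without change.
\end{proof}

\section{Concluding remarks}

A first question concerns the cases that we have not treated. We have no result for the hyperoctahedral quantum group $H_n^+$, and for $S_n^+$ we have only the limit $n\to\infty$. By Proposition \ref{p:mean}, a free permutation has an atom at the eigenvalue $1$ which does not come from the constant vectors alone. Any version of Theorem \ref{t:rains} for $S_n^+$ must take this atom into account, as must the local statistics at $z_0=1$.

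A second question is whether Theorem \ref{t:rains} has an exact form. For $U_n^+$, the unitaries $\lambda_g^k$ with $k\geq2$ generate the reduced $C^*$-algebra of the free group of rank $n^2$. For $O_n^+$ we know this only in the limit $k\to\infty$. Do they generate an isomorphic algebra for all large $k$?

Finally, Theorems \ref{t:mult} and \ref{t:local} suggest attaching to a compact matrix quantum group the limiting spectrum of $N(I)$, as $I$ shrinks to a typical point. Its nonzero part is $\{1\}$ for $O_n$, and $\{1/n\}$ for $O_n^+$. It would be interesting to know which multiplicities can occur in general.

\begin{thebibliography}{99}

\bibitem{aos} C. A. Akemann and P. A. Ostrand, Computing norms in group $C^*$-algebras, Amer. J. Math. 98 (1976).

\bibitem{ba1} T. Banica, Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$, C. R. Acad. Sci. Paris 322 (1996).

\bibitem{ba2} T. Banica, Le groupe quantique compact libre $U(n)$, Comm. Math. Phys. 190 (1997).

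\bibitem{ba3} T. Banica, Symmetries of a generic coaction, Math. Ann. 314 (1999).

\bibitem{bcz} T. Banica, B. Collins and P. Zinn-Justin, Spectral analysis of the free orthogonal matrix, Int. Math. Res. Not. (2009).

\bibitem{bcs} T. Banica, S. Curran and R. Speicher, Stochastic aspects of easy quantum groups, Probab. Theory Related Fields 149 (2011).

\bibitem{bsp} T. Banica and R. Speicher, Liberation of orthogonal Lie groups, Adv. Math. 222 (2009).

\bibitem{bar} I. Baraquin, Stochastic aspects of the unitary dual group, arXiv:1905.05589.

\bibitem{bra} M. Brannan, Strong asymptotic freeness for free orthogonal quantum groups, Canad. Math. Bull. 57 (2014).

\bibitem{boz} N. P. Brown and N. Ozawa, $C^*$-algebras and finite-dimensional approximations, Amer. Math. Soc. (2008).

\bibitem{cul} G. C\'ebron and M. Ulrich, Haar states and L\'evy processes on the unitary dual group, J. Funct. Anal. 270 (2016).

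\bibitem{dsh} P. Diaconis and M. Shahshahani, On the eigenvalues of random matrices, J. Appl. Probab. 31A (1994).

\bibitem{fve} A. Freslon and R. Vergnioux, The radial MASA in free orthogonal quantum groups, J. Funct. Anal. 271 (2016).

\bibitem{gss} P. Glockner, M. Sch\"urmann and R. Speicher, Realization of free white noises, Arch. Math. 58 (1992).

\bibitem{ksa} N. M. Katz and P. Sarnak, Random matrices, Frobenius eigenvalues, and monodromy, Amer. Math. Soc. (1999).

\bibitem{kli} L. H. Kauffman and S. L. Lins, Temperley--Lieb recoupling theory and invariants of 3-manifolds, Princeton Univ. Press (1994).

\bibitem{kum} A. Kumjian, On certain Cuntz--Pimsner algebras, Pacific J. Math. 217 (2004).

\bibitem{lph} P. D. Lax and R. S. Phillips, Scattering theory, Academic Press (1967).

\bibitem{mcc} K. McClanahan, $C^*$-algebras generated by elements of a unitary matrix, J. Funct. Anal. 107 (1992).

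\bibitem{nni} J. Najnudel and A. Nikeghbali, The distribution of eigenvalues of randomized permutation matrices, Ann. Inst. Fourier 63 (2013).

\bibitem{oza} N. Ozawa, Proximality and selflessness for group $C^*$-algebras, preprint (2025).

\bibitem{pow} R. T. Powers, Simplicity of the $C^*$-algebra associated with the free group on two generators, Duke Math. J. 42 (1975).

\bibitem{rai} E. M. Rains, High powers of random elements of compact Lie groups, Probab. Theory Related Fields 107 (1997).

\bibitem{rau} S. Raum, Isomorphisms and fusion rules of orthogonal free quantum groups and their free complexifications, Proc. Amer. Math. Soc. 140 (2012).

\bibitem{sim} B. Simon, Orthogonal polynomials on the unit circle, Part 1, Amer. Math. Soc. (2005).

\bibitem{vve} S. Vaes and R. Vergnioux, The boundary of universal discrete quantum groups, exactness, and factoriality, Duke Math. J. 140 (2007).

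\bibitem{ver} R. Vergnioux, Orientation of quantum Cayley trees and applications, J. Reine Angew. Math. 580 (2005).

\bibitem{wa1} S. Wang, Free products of compact quantum groups, Comm. Math. Phys. 167 (1995).

\bibitem{wa2} S. Wang, Quantum symmetry groups of finite spaces, Comm. Math. Phys. 195 (1998).

\end{thebibliography}

\end{document}
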